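\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem*{fact}{Trichotomy theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\td}{\operatorname{td}}

\begin{document}
\title{Wigner-type theorems for algebraic families of pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be irreducible complex algebraic families of pure states of finite-dimensional quantum systems. Suppose that both families have dimension at least $2$, and let $0<c<1$. We show that a bijection of $X$ onto $Y$ which preserves the single transition probability $c$ in both directions preserves all transition probabilities. It is induced by a unitary or anti-unitary operator, unless $X$ is a tensor product and one factor is conjugated. No continuity of the map and no symmetry or smoothness of the families is assumed. We also extend Uhlhorn's theorem to every normal projective variety of dimension at least $2$ in which the states orthogonal to any given state form an irreducible set. Both statements come from a version of the Fundamental Theorem of Projective Geometry for families of hypersurfaces.
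\end{abstract}

\maketitle

\section{Introduction}
The pure states of a quantum system form the projective space $\PP(H)$ of a complex Hilbert space $H$. By Wigner's theorem \cite{Wigner}, a bijection of $\PP(H)$ preserving all transition probabilities comes from a unitary or anti-unitary operator. When $\dim H\ge3$, one value of the transition probability suffices. For the value $0$ this is due to Uhlhorn \cite{Uhlhorn}. The other values were treated in \cite{LPS,Geher}, and the problem was settled by Geh\'er and Mori \cite{GM}. Pankov and Vetterlein \cite{PV} showed that in finite dimensions Uhlhorn's theorem needs neither bijectivity nor preservation in both directions (see also \cite{Semrl}). There are many analogues for Grassmannians, for instance \cite{Molnar,Geher2,PR}.

All these results concern homogeneous spaces of the unitary group, and their proofs rely on configurations special to those spaces, such as lines, circles and orthonormal bases. Many sets of states used in physics are not homogeneous: states of bounded tensor rank, matrix product states, and other polynomially parametrized families. Such a set may be singular and may contain no line. We ask whether one transition probability still determines all the others.

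We show that it does, for every irreducible complex algebraic family of dimension at least $2$ and every value $0<c<1$ (Theorem \ref{theorem-c}). Thus the abstract graph of pairs with transition probability $c$ determines the family up to isometry. For the value $0$ an irreducibility condition is needed, and we obtain Theorem \ref{theorem-0}. When the family is $\PP(H)$, these are the finite-dimensional theorems of Geh\'er--Mori and Uhlhorn. Our maps are bijections preserving the relation in both directions, so the theorem of \cite{PV} is not a special case.

As in \cite{Uhlhorn,PV}, we first show that the map is algebraic up to a field automorphism, and only then use the inner product. The first step (Theorem \ref{theorem-alg}) rests on two known cases of Zilber's trichotomy. The real case is due to Hasson, Onshuus and Peterzil \cite{HOP1,HOP2}, building on \cite{PS}. The complex case is due to Hasson and Sustretov \cite{HS} and Castle \cite{Castle}. The idea of using the trichotomy to show that an abstract isomorphism is algebraic comes from Zilber's work on Jacobians \cite{Zilber}. The main point of the second step is that, after extraction of a suitable root, the non-zero level sets of the complexified transition probability are irreducible and stay irreducible on products of finite covers (Lemma \ref{lemma-irr}).

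\section{Results}
All Hilbert spaces are complex and finite-dimensional. We use the same letter for a state and a vector representing it. The transition probability is
$$p(x,y)=\frac{|\langle x,y\rangle|^2}{\|x\|^2\|y\|^2}.$$
Varieties are irreducible. An {\it algebraic family} is a constructible subset of $\PP(H)$ whose closure is a variety. Replacing $H$ by a subspace, we always assume that the family spans $H$.

Suppose that $H=H_+\otimes H_-$ and that the closure of $X$ is
$$X_+\otimes X_-=\{a\otimes b: a\in X_+,\ b\in X_-\}$$
for projective varieties $X_\pm\subset\PP(H_\pm)$. A map of the form $a\otimes b\mapsto L(a\otimes\bar b)$, where $L:H_+\otimes\overline{H_-}\to H'$ is unitary, preserves $p$. It is induced by a unitary operator if $\dim H_-=1$ and by an anti-unitary operator if $\dim H_+=1$. Otherwise we call it a {\it partial conjugation}.

\begin{theorem}\label{theorem-c}
Let $X\subset\PP(H)$ and $Y\subset\PP(H')$ be algebraic families of dimension at least $2$, and let $c,c'\in(0,1)$. Suppose that a bijection $f:X\to Y$ satisfies
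$$p(x,y)=c\iff p(f(x),f(y))=c'.$$
Then $r=\log c'/\log c$ is rational and $p(f(x),f(y))=p(x,y)^r$ for all $x,y\in X$. If $c=c'$, then $f$ is induced by a unitary or anti-unitary operator, or is a partial conjugation.
\end{theorem}

\begin{theorem}\label{theorem-0}
Let $X\subset\PP(H)$ be a normal projective variety of dimension at least $2$ such that $x^\perp\cap X$ is irreducible for every $x\in X$. Then every bijection of $X$ preserving orthogonality in both directions is induced by a unitary or anti-unitary operator.
\end{theorem}

\begin{rem}{\rm
Both theorems fail in dimension $1$: interchanging two orthogonal points of $\PP(\C^2)$ preserves the values $0$ and $1/2$. Doing this in one factor of $\PP(\C^2)\otimes\PP(\C^2)$ shows that irreducibility of $x^\perp\cap X$ cannot be omitted from Theorem \ref{theorem-0}. The maps $x^{\otimes m}\mapsto x^{\otimes l}$ realize all positive rational exponents in Theorem \ref{theorem-c}.
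}\end{rem}

For a projective variety $X$ of dimension $d$, put $x^*=\langle\cdot,x\rangle$ and
$$X^*=\{x^*:x\in X\}\subset\PP(H^*),\qquad I=\{(x,\xi)\in X\times X^*:\xi(x)=0\}.$$
Let $D_x\subset X^*$ be the fiber of $I$ over $x$. We give $I$ and $D_x$ their reduced structures. Since $x^*(x)\ne0$, all fibers of both projections of $I$ have dimension $d-1$. Hence every component of $I$ dominates both factors. For general $x$ and a general point $\xi$ of any component of $D_x$, both $X\times X^*$ and $I$ are smooth at $(x,\xi)$, and both projections of $I$ are submersions there.

The next lemma reduces the last assertion of Theorem \ref{theorem-c} to the first. We use Calabi's rigidity theorem \cite{Calabi}: if two holomorphic immersions of a connected complex manifold into projective spaces induce the same Fubini--Study metric, then they differ by a unitary operator between the spans of their images.

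\begin{lemma}\label{lemma-isom}
A bijection $F:X\to Y$ of projective varieties which preserves $p$ is induced by a unitary or anti-unitary operator, or is a partial conjugation.
\end{lemma}

\begin{proof}
Since $p$ is the Hilbert--Schmidt product of rank-one projections, $F$ extends to a linear isometry between the real spans of these projections. So $F$ is a Riemannian isometry near a general point $x$. Let $J$ be the complex structure of $X$, and let $J'$ be the pullback of that of $Y$.

Let $y^*$ be a general point of a component of $D_x$. The map $F$ takes $y^\perp\cap X$ onto $F(y)^\perp\cap Y$. Hence the real normal plane of $y^\perp\cap X$ at $x$ is invariant under $J$ and $J'$, and $J'=\pm J$ on this plane.

We claim that these planes span $T_xX$. Let $v\in T_xX\subset x^\perp$ be orthogonal to all of them. Near $(x,y^*)$ the pairing $\xi(x)$ is a unit times a power of a local equation $s$ of $I$, and $\partial_vs$ vanishes on $D_x$. So the logarithmic derivative $\xi(v)/\xi(x)$ has no pole on the normalization of $X^*$. It is therefore constant. It vanishes at $x^*$, and so $v=0$.

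Thus the parallel orthogonal operator $-JJ'$ is an involution commuting with $J$. By the local de Rham theorem, a neighborhood of $x$ is a K\"ahler product $O_+\times O_-$ with $J'=\pm J$ on $O_\pm$. We regard $O_\pm$ as submanifolds of $X$ through $x$, with spans $H_\pm$. The map $(a,b)\mapsto a\otimes b$ induces the product metric. Calabi's theorem identifies $H$ with $H_+\otimes H_-$ so that $(a,b)$ becomes $a\otimes b$. Taking Zariski closures, we get $X=X_+\otimes X_-$.

Applied to $O_+\times\overline{O_-}$, the same theorem gives a unitary $L$ with $F(a\otimes b)=L(a\otimes\bar b)$ near $x$. Both sides are bijections of $X$ onto $Y$ preserving $p$. By analyticity, a point of $Y$ is determined by its transition probabilities to the points of a non-empty open set. So the equality holds everywhere.
\end{proof}

\section{Isomorphisms of incidence structures}
Let $\F$ be $\R$ or $\C$. We call a set {\it tame} if it is semialgebraic (for $\F=\R$) or constructible (for $\F=\C$). In this section dimensions are taken over $\F$.

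An {\it incidence structure} of dimension $n\ge2$ is a triple $M=(X_1,X_2,R)$, where $X_1,X_2$ are disjoint tame sets of dimension $n$ and $R\subset X_1\times X_2$ is a tame set of {\it edges}. Writing $N(a_1,\dots,a_j)$ for the set of common neighbors of $a_1,\dots,a_j$, we require the following:
\begin{enumerate}
\item[(I1)] $\dim N(x)=n-1$ for every point $x$;
\item[(I2)] $\dim N(x,y)\le n-2$ for distinct points $x,y$.
\end{enumerate}
An {\it isomorphism} is a pair of bijections preserving edges in both directions.

Let $k\subset\F$ be a countable, relatively algebraically closed subfield over which the data are defined. We enlarge it when necessary. For a finite set $B$ and a tuple $a$, let $\td(a/B)$ be the transcendence degree of $k(B,a)$ over $k(B)$. The dimension of a tame set defined over $k(B)$ is the maximum of $\td(a/B)$ on it, and points attaining the maximum are {\it generic over $B$}. We omit $B$ if it is empty. Two maps agree {\it almost everywhere} on an open set if, after enlarging $k$, they agree at all generic points in it.

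\begin{theorem}\label{theorem-alg}
Let $f:M\to M'$ be an isomorphism of incidence structures. Then their dimensions are equal. Moreover, there is an automorphism $\sigma$ of $\F$ such that, for suitable $k$, the following holds. Some tame set $U\subset X_1\cup X_2$ defined over $k$ contains both ends of a generic edge, and for every generic $x\in U$ the points $x$ and $\sigma^{-1}f(x)$ are algebraic over each other.
\end{theorem}

Here $\sigma$ acts on coordinates; it is the identity if $\F=\R$.

Infinite tame sets are uncountable, and the smooth $r$-dimensional part of a tame set has a countable base of open sets. This gives the following observation.
\begin{enumerate}
\item[($*$)] In an infinite tame family of $r$-dimensional subsets of an $r$-dimensional tame set, infinitely many members have a common $r$-dimensional part.
\end{enumerate}
When we {\it choose a generic neighbor} of $x$, we mean a point of $N(x)$ which is generic over $x$ and all points chosen before. A tuple $a$ of $j$ points is {\it free over $B$} if $\td(a/B)=jn$.

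\begin{lemma}\label{lemma-gen}
The following assertions hold.
\begin{enumerate}
\item If $\td(x/B)=r$ and $a$ consists of $j\le r$ successively chosen generic neighbors of $x$, then $a$ is free over $B$ and $\td(x/B,a)=r-j$.
\item If $T$ is an $r$-dimensional tame set of points defined over $k(B)$, and a $j$-tuple $a$ is free over $B$, then $\dim(T\cap N(a))\le r-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). By induction we may take $j=1$. If $\td(a/B)<n$, then $a$ lies in an $(n-1)$-dimensional tame set $T$ defined over $k(B)$, and $\dim(N(x)\cap T)=n-1$. By (I2) and ($*$), only finitely many points $x$ have this property. Hence $\td(x/B)=0$, a contradiction. The last equality follows from $\td(x,a/B)=r+n-1$.

(2). Every $t\in T\cap N(a)$ satisfies $\td(t,a/B)\le r+j(n-1)$.
\end{proof}

A set is {\it $M$-definable} if it is given by a first-order formula in $X_1,X_2,R$, with points as parameters. Such sets are tame, and $f$ takes them to $M'$-definable sets. Finite members of a tame family have bounded size, so finiteness of a fiber is an $M$-definable condition. We use the following known result.

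\begin{fact}
Let $M$ be a structure whose universe and basic relations are tame, and let $C$ be a one-dimensional $M$-definable set. Let $(\Delta_t)_{t\in T}$ be an $M$-definable family of one-dimensional subsets of $C^2$, where $T\subset C^2$ is two-dimensional. Suppose that, for every $t$, there are only finitely many $t'$ with $\Delta_t\cap\Delta_{t'}$ infinite. Then the structure induced by $M$ on $C$ interprets a field isomorphic to $\F$.
\end{fact}

For $\F=\R$ this is the rich case of the trichotomy for one-dimensional structures \cite{HOP1,HOP2}. For $\F=\C$ it is the non-locally-modular case \cite{HS,Castle}. The hypothesis is often stated for an interpretable family in which any two distinct curves have finite intersection. To obtain such a family, cut each $\Delta_t$ along the finitely many curves overlapping it, and identify the infinite pieces that differ by finite sets.

We also use the fact that a field interpretable in $\F$ and isomorphic to $\F$ admits a tame isomorphism onto $\F$; see \cite{OPP} and \cite[Theorem 4.15]{Poizat}.

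\begin{lemma}\label{lemma-field}
Every incidence structure contains a set $C$ and a family as in the trichotomy theorem.
\end{lemma}

\begin{proof}
Take a generic edge $(x,y)$. Choose a tuple $b$ of $n-2$ generic neighbors of $x$, and then a tuple $b'$ of $n-2$ generic neighbors of $y$. Put
$$B=(b,b'),\quad S_1=N(b),\quad S_2=N(b'),\quad \Gamma_w=S_1\cap N(w),$$
where $S_i=X_i$ if $n=2$. By Lemma \ref{lemma-gen}, the tuples $(y,b)$ and $(x,b')$ are free, $\dim S_i\le2$, and $\dim\Gamma_y\le1$. On the other hand,
$$\td(x,y/B)\ge 2n-1+2(n-2)(n-1)-2n(n-2)=3.$$
Therefore $\td(y/B)=2$ and $\td(x/B,y)=1$.

Suppose that $w\in S_2\setminus\{y\}$ and $\Gamma_w\cap\Gamma_y$ is infinite. An infinite tame subset of the curve $\Gamma_y$ contains two distinct points algebraic over $k(y,b)$. So (I2) gives $\td(w/y,b)\le n-2$. Every entry of $b'$ lies in $N(y,w)$, whence
$$\td(w,b'/y,b)\le(n-2)+(n-2)^2=\td(b'/y,b).$$
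Thus every such $w$ is algebraic over $k(y,B)$, and there are only finitely many of them.

Let $S$ be the set of $w\in S_2$ such that $\Gamma_w$ is infinite and has infinite intersection with $\Gamma_{w'}$ for only finitely many $w'\in S_2$. This set is $M$-definable and contains $y$. By ($*$), only finitely many $w\in S$ have $\dim\Gamma_w=2$; we remove them. Again by ($*$), any tame curve has infinite intersection with $\Gamma_w$ for only finitely many $w\in S$.

It remains to move this family to the square of a curve. Choose a generic neighbor $s_1$ of $x$ and a tuple $a_1$ of $n-1$ generic neighbors of $s_1$. Repeat this to get $s_2,a_2$, and do the same twice for $y$ to get $t_1,a_3,t_2,a_4$. By Lemma \ref{lemma-gen}, the tuple $A=(a_1,\dots,a_4)$ is free over $(x,y,B)$. Also, $C=\bigcup N(a_i)$ has dimension at most one, and the sets $N(x,a_1)$, $N(x,a_2)$ and $N(b,s_1,s_2)$ are finite.

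Hence there is a relation $\Phi\subset S_1\times C^2$, $M$-definable over $(A,B)$ and with finite fibers over both factors, which relates $x$ to $(s_1,s_2)$. Similarly, a relation $\Psi\subset S_2\times C^2$ of the same kind relates $y$ to $(t_1,t_2)$. Put
$$\Delta_t=\bigcup\{\Phi(\Gamma_w):w\in S,\ (w,t)\in\Psi\},$$
and let $T$ be the set of $t$ for which $\Delta_t$ is infinite. Since $\td(x/A,B,y)=1$, we have $(t_1,t_2)\in T$. Since $\td(y/A,B)=2$, we have $\dim T=2$. The condition on intersections follows by applying the preceding paragraph to the curves $\Phi^{-1}(\Delta_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-alg}]
By Lemma \ref{lemma-field}, the structure $M$ interprets a field, which we identify with $\F$ through a tame quotient map $\theta:D\to\F$, where $D\subset C^m$ is $M$-definable. The same formulas interpret a field in $M'$, with a tame quotient map $\theta':f(D)\to\F$. Then $\theta'f=\sigma\theta$ for an automorphism $\sigma$ of $\F$. After applying $\sigma^{-1}$ to $M'$, we may assume that $\sigma$ is the identity. We treat the field as an additional sort of both structures.

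Let $A$ be a finite set of points including the parameters of the interpretation. We always enlarge $k$ so that $\theta$, $\theta'$, $A$ and $f(A)$ are defined over it. Call a point $x$ {\it controlled} if it belongs to the model-theoretic algebraic closure of $A\cup\F$ in $M$. This means that $x$ lies in a finite member of a family $(E_t)_{t\in\F^l}$ which is $M$-definable over $A$.

For such $x$, the set of $t$ with $E_t$ finite and $x\in E_t$ is non-empty and tame over $k(x)$. So it contains a point $t$ algebraic over $k(x)$. The family $f(E_t)$ is tame over $k$, and hence $f(x)$ is algebraic over $k(x)$. By symmetry, $x$ is algebraic over $k(f(x))$. It therefore suffices to find enough controlled points.

First we find infinitely many. Take $(u_1,\dots,u_m)\in D$ with $t=\theta(u_1,\dots,u_m)\notin k$. Let $j\ge1$ be least such that $t$ is algebraic in $M$ over $A,u_1,\dots,u_j$, and add $u_1,\dots,u_{j-1}$ to $A$. Then $(u_j,t)$ belongs to a set $E\subset C\times\F$ which is $M$-definable over $A$ and has finite fibers over $C$. Since $\dim E\le1$, only finitely many fibers over $\F$ are infinite. By the choice of $j$, the fiber over $t$ is not among them. Remove them, and let $Q$ be the projection of the remainder to $C$. All points of $Q$ are controlled, and $Q$ is infinite, again by the choice of $j$. The assertion is symmetric in $X_1,X_2$, so we may assume that $Q\subset X_2$.

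Take a generic point of $Q$, a generic neighbor $s$ of it, and a generic neighbor $z$ of $s$. By Lemma \ref{lemma-gen}, we have $\td(z)=n$ and $\td(s/z)=n-1$. So the neighbors of $z$ which have a neighbor in $Q$ form a set of dimension $n-1$. For $i=1,\dots,n$, choose in turn a generic point $s_i$ of this set, a point $y_i\in Q\cap N(s_i)$, and a tuple $a_i$ of $n-1$ generic neighbors of $s_i$. We have
$$\td(s_i/y_i)=n-1=\td(s_i/z,a_1,\dots,a_{i-1}).$$
By Lemma \ref{lemma-gen}, the sets $N(y_i,a_i)\ni s_i$ and $N(s_1,\dots,s_n)\ni z$ are finite, and $(a_1,\dots,a_n)$ is free over $z$. Thus $z$ becomes controlled when the $a_i$ are added to $A$, while $\td(z/a_1,\dots,a_n)=n$. The formula witnessing this defines an $n$-dimensional set $V\subset X_2$ of controlled points.

Let $U$ consist of $V$ and all $x\in X_1$ with $\dim(N(x)\cap V)=n-1$. It contains any generic neighbor of a generic point of $V$. A generic $x\in U\cap X_1$ has $n$ neighbors in $V$ forming a free tuple, so it is controlled. In particular, the dimension of $M'$ is at least $n$. Applying this to $f^{-1}$ gives equality.
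\end{proof}

Put $g=\sigma^{-1}f$. For generic $x\in U$, let $Z_x$ be the Zariski closure of $(x,g(x))$ over $k$. Near this point, $Z_x$ is the graph of an analytic local isomorphism $F_x$. If $(x,y)$ is a generic edge in $U$, then by genericity $F_x\times F_y$ takes all edges near $(x,y)$ to edges. We now show that the germs $F_x$ at nearby points fit together.

A {\it regular piece} is an open subset $R^0\subset R$ which is a smooth hypersurface in the product of the smooth $n$-dimensional parts of $X_1,X_2$, and whose two projections are submersions. Denote their open images by $O_1,O_2$.

\begin{lemma}\label{lemma-spread}
The following assertions hold.
\begin{enumerate}
\item For a regular piece $R^0$, the points reachable from a given $x\in O_1\cup O_2$ by walks of even length in $R^0$ form an open set.
\item Let $F,G$ be maps to the two parts of $g(M)$ which are local isomorphisms at the generic points of $O_1,O_2$, and which take generic edges of $R^0$ to edges. For $(x,y)\in R^0$, we have $g=F$ almost everywhere near $x$ if and only if $g=G$ almost everywhere near $y$.
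\item If $(x,y)$ is a generic edge in $U$, then $g=F_x$ almost everywhere near $x$, and $g=F_y$ almost everywhere near $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Choose a walk $x,w,z$ in $R^0$ by taking generic neighbors. Then $\td(z/x)=n$ by Lemma \ref{lemma-gen}. So the endpoint map on two-step walks from $x$ is a submersion at this walk, and an open set is reachable in two steps. The $R^0$-neighbors of an open set form an open set. Two further steps therefore reach a neighborhood of $x$, which proves the assertion.

(2). Enlarge $k$ so that $g=F$ at the generic points near $x$. Let $w$ be a generic point near $y$. For every generic neighbor $z$ of $w$ near $x$, the point $F(z)$ is adjacent to both $g(w)$ and $G(w)$. These points $F(z)$ are dense in a hypersurface, so $g(w)=G(w)$ by (I2). The converse is symmetric.

(3). Put $F=F_x$ and $G=F_y$. Take a regular piece around $(x,y)$ so small that $O_1,O_2\subset U$ and $F\times G$ takes it to edges. Call a generic point $z\in O_1\cup O_2$ {\it matching} if $F_z$ is the germ of $F$ or $G$, respectively, at $z$.

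Let $(z,w)\in R^0$ be a generic edge with $z$ matching. For $w'$ near $w$, both $F_w(w')$ and $G(w')$ are adjacent to the $F$-images of all neighbors of $w'$ near $z$. By (I2), $w$ is matching. The same holds with the two parts interchanged.

Now let $z$ be generic over $x$ in the open set found in (1). Choose a walk $x,w,z$ in $R^0$ with $\td(w/x,z)=n-2$. Then $\td(x,w,z)=3n-2$, so both edges are generic and $z$ is matching. Thus $g=F$ almost everywhere on this open set. By (2), the equality propagates back to $x$ and then to $y$.
\end{proof}

\section{Proof of Theorem \ref{theorem-c}}
Let $\widehat X$ be the closure of $X$, of complex dimension $d\ge2$. We write $X^*$, $I$ and $D_x$ for the objects attached to $\widehat X$ in Section 2. Fix a non-empty smooth Zariski open subset $X^0$ of $\widehat X$ contained in $X$. It is a connected manifold, and its complement has real dimension at most $2d-2$. Identifying states with projections, we regard all these sets as semialgebraic.

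\begin{lemma}\label{lemma-inc}
Two copies of $X$, with the relation $p=c$, form a real incidence structure of dimension $2d$. The same holds for $\widehat X$. There is a regular piece with $O_1=O_2=X^0$.
\end{lemma}

\begin{proof}
Let $x\in\widehat X$. On $X^0$, the analytic function $p(x,\cdot)$ takes values arbitrarily close to $0$ and to $1$. Its level set for $c$ separates $X^0$, and so has dimension $2d-1$. This is (I1).

In the affine chart $y=x+t$, where $\|x\|=1$ and $t\perp x$, we have $p(x,y)=(1+\|t\|^2)^{-1}$. So $N(x)$ lies in a sphere and contains no holomorphic curve. Suppose that $x\ne x'$ and $N(x,x')$ contains a smooth real hypersurface $S\subset X^0$. The non-constant holomorphic function $\varphi=\langle\cdot,x\rangle/\langle\cdot,x'\rangle$ has modulus $1$ on $S$. Near a point of $S$ where $d\varphi\ne0$, the set $S$ equals $\{|\varphi|=1\}$. It then contains a level set of $\varphi$, of complex dimension $d-1\ge1$. This contradiction proves (I2).

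Finally, let $x\in X^0$, and let $S\subset N(x)\cap X^0$ be a smooth hypersurface. The differential of $\|t\|^2$ on $X^0$ cannot vanish everywhere on $S$. Otherwise its Hessian would vanish on the tangent spaces of $S$, which contain complex lines, contrary to strict plurisubharmonicity. The differential of $p$ in the first variable vanishes at $(x,y)$, $y\in S$, only if $y\perp T_xX$. This is a condition of real codimension at least $2$. So both partial differentials are non-zero at $(x,y)$ for some $y\in S$. The edges of $X^0\times X^0$ with this property form the required regular piece.
\end{proof}

The complexification of $\widehat X$ is $P=\widehat X\times X^*$, with real points $(x,x^*)$. For $z=(x,\xi)$ and $w=(y,\eta)$, the function $p$ extends to
$$\kappa(z,w)=\frac{\eta(x)\,\xi(y)}{\xi(x)\,\eta(y)}.$$
Let $m_1,\dots,m_s$ be the orders of vanishing of $\xi(x)$ along the components of $I$, and let $e$ be their greatest common divisor.

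\begin{lemma}\label{lemma-root}
There is a symmetric rational function $q$ on $P\times P$ such that $q^e=\kappa$ and $q(z,z)=1$. On $X^0\times X^0$ it equals the non-negative root $p^{1/e}$.
\end{lemma}

\begin{proof}
On the product of the smooth loci of the four factors of $P\times P$, the divisor of $\kappa$ is divisible by $e$. So the local meromorphic $e$-th roots of $\kappa$ form an unramified covering. Take a base point $(z_0,z_0)$ with $z_0\notin I$. The fundamental group is generated by loops along which only one of $x,\xi,y,\eta$ varies, and these loops can be chosen to avoid the divisor. Along them $\kappa=1$. Hence the covering is trivial.

The root equal to $1$ at the base point is single-valued and algebraic, hence rational. It equals $1$ on the diagonal, and therefore it is symmetric. The last assertion holds because the non-orthogonal pairs form a connected dense subset of $X^0\times X^0$.
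\end{proof}

A prime divisor in a product of two varieties is {\it horizontal} if it dominates both factors.

\begin{lemma}\label{lemma-irr}
Let $Z\to P$ and $W\to P$ be dominant generically finite morphisms of varieties, and let $\gamma\in\C\setminus\{0\}$. Then $q-\gamma$ vanishes on at most one horizontal prime divisor of $Z\times W$, and vanishes there to order one.
\end{lemma}

\begin{proof}
Shrinking $Z$ and $W$, we may assume that both morphisms are \'etale. For $x\ne y$, the function $\kappa$ is non-constant in $(\xi,\eta)$, and the condition $x=y$ has codimension $d\ge2$. So every divisor in question dominates $\widehat X\times\widehat X$.

Let $(x,y)$ be the generic point of $\widehat X\times\widehat X$ over $\C$, and let $\Omega$ be an algebraic closure of $\C(x,y)$. Over $\Omega$, the components of the fiber of $Z\times W$ have the form $Z_0\times W_0$. Here $Z_0$ and $W_0$ are generically finite over $X^*$ and are defined over $\overline{\C(x)}$ and $\overline{\C(y)}$, respectively. The Galois group permutes these components transitively. It suffices to show that $q-\gamma$ has at most one prime zero divisor on each of them, and that the zero is simple.

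Fixing $\xi$ in $q$, we obtain $h\in\Omega(X^*)$ such that $h(\eta)^e$ is a constant multiple of $\eta(x)/\eta(y)$. Up to a root of unity, $q=h(\eta)/h(\xi)$. We claim that $\Omega(h)$ is algebraically closed in $\Omega(Z_0)$. To prove this, we may take $Z_0$ normal and finite over $X^*$.

Since $d\ge2$, the set $D_x\cap D_y$ is non-empty. Let $\zeta$ be a generic point of one of its components. The transcendence degree of $(x,y,\zeta)$ over $\C$ is at least $3d-2$. That of $\zeta$ is at most $d$, and each of $x,y$ adds at most $d-1$. So all these bounds are attained, and $(x,\zeta)$ and $(y,\zeta)$ are generic points of components of $I$.

In particular, $D_x$ is smooth at $\zeta$, and $I\to X^*$ is smooth at $(y,\zeta)$. Thus the scheme $I\cap(\widehat X\times D_x)$ is smooth at $(y,\zeta)$. By generic smoothness, its fiber over $y$ is smooth at $\zeta$. In other words, $D_x$ and $D_y$ meet transversally at $\zeta$.

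A point $\tilde\zeta\in Z_0$ above $\zeta$ is generic over $\overline{\C(x)}$ in a divisor lying above a component of $D_x$. At this point $Z_0$ is smooth, and this divisor is \'etale over $D_x$. Consequently, the two-dimensional local ring of $\tilde\zeta$ over $\Omega$ has regular parameters $u,v$ such that $h$ is a unit times $u^a/v^b$, with $a,b>0$.

Put $m=\gcd(a,b)$. The monomial valuation giving $u$ and $v$ the values $b$ and $a$ has residue field $\Omega(\tilde\zeta)(t)$, where $t$ is the residue of $u^{a/m}/v^{b/m}$. The residue of $h$ is $\lambda t^m$, with $0\ne\lambda\in\Omega(\tilde\zeta)$. So the valuation is trivial on $\Omega(h)$, and hence on the algebraic closure $K$ of $\Omega(h)$ in $\Omega(Z_0)$. Taking residues embeds $K$ over $\Omega(h)$ into $\overline{\Omega(\tilde\zeta)}(h^{1/m})$. The subfield $\Omega(h^{1/m})$ is algebraically closed in this field. Therefore $K=\Omega(h^{1/l})$ for some $l$.

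The components of $D_y$ are not contained in the branch locus of $Z_0\to X^*$, because that locus is defined over $\overline{\C(x)}$. So all the numbers $m_i/e$ occur as orders of poles of $h$ on $Z_0$. Their greatest common divisor is $1$. Hence $l=1$, and the claim follows. The same argument applies to $1/h$ on $W_0$.

Thus $h$ has geometrically irreducible generic fibers on both $Z_0$ and $W_0$. Since $h$ is non-constant, $q-\gamma$ cannot vanish on a divisor pulled back from one factor. So we may shrink the factors until $h$ is a smooth morphism to the punctured line on each. The equation $q=\gamma$ then defines a smooth fiber product over that line. Each of its components dominates the line, and its generic fiber is irreducible. It is therefore irreducible and reduced.
\end{proof}

We will use Rosenlicht's lemma \cite{Rosenlicht}: an invertible regular function on a product of two varieties is a product of functions on the factors. Consequently, a rational function with no horizontal zeros or poles has the form $u(z)v(w)$.

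We now prove Theorem \ref{theorem-c}. Primes denote the objects attached to $Y$. Put $\gamma=c^{1/e}$ and $\gamma'=(c')^{1/e'}$. Apply Theorem \ref{theorem-alg} over $\R$, and take a generic edge $(x_0,y_0)$ in $U$. Let $Z,W\subset P\times P'$ be the complexifications of $Z_{x_0},Z_{y_0}$. They are dominant and generically finite over both $P$ and $P'$.

The point $(x_0,f(x_0),y_0,f(y_0))$ has transcendence degree $4d-1$ over $k$. It is thus generic in a horizontal prime divisor of $Z\times W$, on which $q=\gamma$ and $q'=\gamma'$. Lemma \ref{lemma-irr}, applied to both $q$ and $q'$, gives
\begin{equation}\label{eq-main}
q'-\gamma'=uv\,(q-\gamma)\quad\text{on }Z\times W,
\end{equation}
where $u\in\C(Z)$ and $v\in\C(W)$ are non-zero.

\begin{lemma}\label{lemma-bir}
The varieties $Z$ and $W$ are graphs of birational maps from $P$ to $P'$.
\end{lemma}

\begin{proof}
Let $(z,z_1)$ and $(z,z_2)$ lie in a general fiber of $Z\to P$, and write $z_i=(x_i,\xi_i)$. By \eqref{eq-main}, there is a constant $\lambda$ such that
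$$q'(z_1,\cdot)=\lambda q'(z_2,\cdot)+\mu\quad\text{on }P',\qquad \mu=(1-\lambda)\gamma'.$$
Put $\rho=q'(z_1,\cdot)/q'(z_2,\cdot)$. Then $\rho(y,\eta)^{e'}$ is a constant multiple of
$$\frac{\xi_1(y)}{\xi_2(y)}\cdot\frac{\eta(x_1)}{\eta(x_2)}.$$
By Rosenlicht's lemma, $\rho=s(y)t(\eta)$ for rational functions $s,t$. If $\mu\ne0$, then $1/q'(z_2,\cdot)=(\rho-\lambda)/\mu$, and so
$$\eta(y)=\mathrm{const}\cdot\xi_2(y)\,\eta(x_2)\,\bigl(s(y)t(\eta)-\lambda\bigr)^{e'}.$$
Two general points $y$ with the same value of $s$ then define proportional linear forms on $Y^*$, so they coincide. This is impossible because $\dim Y\ge2$.

Hence $\mu=0$, $\lambda=1$ and $\rho=1$. Both displayed fractions are therefore constant, and $z_1=z_2$. The other three projections are treated in the same way.
\end{proof}

Denote these birational maps by $F$ and $G$. They are defined over $\R$. After enlarging $k$, equation \eqref{eq-main} shows that $F\times G$ takes every generic edge to an edge. By Lemma \ref{lemma-spread}(3), we have $f=F$ almost everywhere near $x_0$.

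Now use the regular piece of Lemma \ref{lemma-inc}. Since $X^0$ is connected, Lemma \ref{lemma-spread}(1) shows that any two of its points are joined by a walk of even length. By Lemma \ref{lemma-spread}(2) and a countable covering, $f=F$ and $f=G$ almost everywhere on $X^0$. In particular $F=G$, and
$$q'(F(z),F(w))-\gamma'=u(z)v(w)\,(q(z,w)-\gamma).$$
Symmetry in $z,w$ shows that $u/v$ is constant. Setting $z=w$ shows that $uv$ is constant. Thus $q'\circ(F\times F)=aq+b$ for constants $a\ne0$ and $b$.

The function $q'$ vanishes on at least two horizontal prime divisors, one in $\{\eta(x)=0\}$ and one in $\{\xi(y)=0\}$. By Lemma \ref{lemma-irr}, this forces $b=0$. The diagonal then gives $a=1$. Hence $\gamma=\gamma'$, $r=e'/e$, and
$$p(f(x),f(y))=p(x,y)^r$$
for all generic $x,y$, once $k$ is large enough. By uniform continuity, the restriction of $f$ to generic points extends to a continuous injection $\widehat F:\widehat X\to\widehat Y$ satisfying the same identity. Its image is compact, and it is dense because $F$ is birational over $\R$. So $\widehat F$ is bijective.

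It remains to treat non-generic points. The map $j=\widehat F^{-1}f:X\to\widehat X$ takes edges to edges and fixes all generic points. If $\td(x)>0$, then all generic neighbors of $x$ are generic points, by Lemma \ref{lemma-gen}. They are therefore neighbors of $j(x)$, and $j(x)=x$ by (I2). Only countably many points $x$ remain. For each of them, $j(x)$ is adjacent to all but countably many neighbors of $x$, and again $j(x)=x$.

Thus $f=\widehat F$ on $X$. If $c=c'$, Lemma \ref{lemma-isom} applies to $\widehat F$. This completes the proof of Theorem \ref{theorem-c}.

\section{Proof of Theorem \ref{theorem-0}}
The triple $(X,X^*,I)$ is a complex incidence structure of dimension $d$. Condition (I1) was noted in Section 2. If (I2) failed, irreducibility would give $x^\perp\cap X=y^\perp\cap X$ for distinct $x,y$. The divisor of $\langle\cdot,x\rangle/\langle\cdot,y\rangle$ would then be a multiple of one prime divisor. On a normal projective variety such a function is constant, so $x=y$, a contradiction. The set $I$ is irreducible, since its fibers are irreducible and have equal dimension.

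Let $f$ be a bijection as in the theorem. Extend it to $X^*$ by $f(x^*)=f(x)^*$, and apply Theorem \ref{theorem-alg} using dual coordinates on $H$ and $H^*$. The set $U$ contains all generic points of $X$ and $X^*$. By Lemma \ref{lemma-spread}(3), the map $g=\sigma^{-1}f$ agrees almost everywhere, near each generic point of $X$, with an algebraic holomorphic map. These maps agree on overlaps. They define a holomorphic map $F$ on an open set $O$ containing all generic points.

The non-generic points form a countable union of proper complex subvarieties. Hence any path with generic endpoints in a smooth Zariski open subset of $X$ can be deformed within that subset to avoid them. In particular, $O$ is connected, and the graph of $F$ lies in a single variety $Z$ which is generically finite over $X$. Over a suitable Zariski open set, $Z$ is a connected covering. Every loop in the base can be deformed into $O$, where this covering has a section. So the covering has one sheet, and $F$ is rational. It is birational because $g$ is injective. Similarly, $g$ agrees almost everywhere on $X^*$ with a birational map $G$.

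The map $F\times G$ takes $I$ birationally onto $\sigma^{-1}(I)$, and the pairing vanishes to the same order along these two divisors. In affine charts, Rosenlicht's lemma gives
$$G(\xi)(F(x))=u(x)v(\xi)\,\xi(x).$$
The factors $u,v$ cancel in the expression for $\kappa$. Enlarge $k$ so that it is closed under complex conjugation. Evaluating $\kappa$ at $(x,x^*)$ and $(y,y^*)$, we obtain
$$p(f(x),f(y))=\sigma(p(x,y))$$
for all generic $x,y\in X$.

For $0<t<1$, the level set $p(x,\cdot)=t$ has real dimension $2d-1$, so it contains a point which is generic in the complex sense. Therefore $\sigma(t)$ is real. It follows that $\sigma$ restricts to an endomorphism of $\R$, which is the identity.

Thus $f$ preserves $p$ on generic points. This restriction extends to an isometry of the compact space $X$ into itself, which is necessarily onto. The argument at the end of Section 4 shows that this isometry equals $f$ everywhere. Now apply Lemma \ref{lemma-isom}. A partial conjugation is excluded, because $(a\otimes b)^\perp$ meets $X_+\otimes X_-$ in a reducible set when both factors have positive dimension. Theorem \ref{theorem-0} is proved.

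\section{Application of Theorems \ref{theorem-c} and \ref{theorem-0}}
By Chevalley's theorem, the non-zero values of a polynomial map $\C^m\to H$ form an algebraic family. So Theorem \ref{theorem-c} applies, whenever the dimension is at least $2$, to states of bounded tensor rank and to tensor network states on a fixed graph with fixed bond dimensions. In the following two cases every value $c<1$ is covered.

\begin{theorem}\label{theorem-app}
Let $0\le c<1$.
\begin{enumerate}
\item Let $X\subset\PP(H_1\otimes H_2)$ be the set of states of Schmidt rank at most $m$, where $2\le m\le\min(\dim H_1,\dim H_2)$. Every bijection of $X$ preserving the transition probability $c$ in both directions is induced by a unitary or anti-unitary operator on $H_1\otimes H_2$.
\item Let $\dim H\ge3$ and $0<m<\dim H$. Let $f$ be a bijection of the set of $m$-dimensional subspaces of $H$ which preserves in both directions the relation
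$$\cos^2\theta_1\cdots\cos^2\theta_m=c,$$
where $\theta_1,\dots,\theta_m$ are the principal angles. Then $f$ is induced by a unitary or anti-unitary operator on $H$, possibly composed with orthocomplementation if $\dim H=2m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). The set $X$ is a determinantal variety, hence normal \cite{HE}. Its cone is the image of $(A,B)\mapsto AB$, where $A$ has $m$ columns and $B$ has $m$ rows. The preimage of $x^\perp$ is a quadric of rank $2m\operatorname{rank}x\ge4$, so it is irreducible. Thus every $x^\perp\cap X$ is irreducible. This excludes partial conjugations, and Theorems \ref{theorem-c} and \ref{theorem-0} apply.

(2). The displayed product is the transition probability for the Pl\"ucker embedding, that is, between Slater determinants. The image is smooth, and each section $x^\perp\cap X$ is an irreducible Schubert divisor. By Theorems \ref{theorem-c} and \ref{theorem-0}, the map $f$ preserves $p$ and is a holomorphic or anti-holomorphic automorphism.

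By Chow's description of these automorphisms \cite{Chow}, $f$ is induced by a linear or conjugate-linear bijection $L$ of $H$, after composing with orthocomplementation if necessary. For subspaces $S,T$ we have $p(S,T)=0$ exactly when $S\cap T^\perp\ne0$. Hence $L(T^\perp)=L(T)^\perp$ for every $m$-dimensional subspace $T$. So $L^*L$ leaves all such subspaces invariant and is scalar. Thus $L$ is a multiple of a unitary or anti-unitary operator.
\end{proof}

\end{document}
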